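\documentclass[twocolumn,aip,jap,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{booktabs}
\usepackage{hyperref}
\newcommand{\result}[1]{\par\medskip\noindent\textbf{Result #1.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Struck-String Control of Molecular Dissociation: Provably Single-Valued Thresholds and the Minimal Impulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulse modeled on a bow stroke was recently reported to give the $n=32$ level of NO, treated as a Morse oscillator, a single-valued threshold for 98\% dissociation in $1.5$~ps. We replace the bow by a hammer and treat the same Hamiltonian analytically. For an impulsive stroke, we prove that the dissociation probability increases strictly with the impulse, both for the worst initial state and for every thermal mixture of bound levels. Each level $n\le32$ has exactly one threshold for every target yield above $0.65$. This uniqueness persists for smooth pulses under dephasing, provided they are sufficiently short. For arbitrary waveforms and durations we derive an exponential bound on the survival probability. It shows that an $\Omega$--$3\Omega$ pulse of $32$--$44$~fs dissociates every bound state with probability above $1-10^{-7}$, for all $\Omega/\omega_0\in[0.8,1.1]$, all amplitudes of at least $0.5$~a.u., and all dephasing rates $\delta\le\omega_0$. A converse bound identifies $2\sqrt{2mD}$ as the least impulse, to leading order, with which any waveform can empty the well. Uniqueness of the threshold at these infrared frequencies is not proved, and electronic ionization lies outside the model.
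\end{abstract}

\maketitle

\section{Introduction}

A string may be set in motion by a bow or by a hammer. The bow acts over many periods, and only a narrow range of force and acceleration produces a clean attack~\cite{Guettler}. The hammer acts briefly, and a harder stroke gives a louder note. The control of molecular dissociation calls for the second kind of response, in which raising the field never spoils a yield that has already been reached.

Resonantly driven molecules do not generally behave in this way. Their dissociation is shaped by resonances, cantori, and non-hyperbolic scattering, and it varies irregularly with the field and the initial level~\cite{Ting1994,Constantoudis,Sethi}. Ting recently proposed a bowing-analogue envelope to remove the resulting multiple thresholds~\cite{TingBow}, and then a smoother variant~\cite{TingBass}. Reference~\onlinecite{TingBow} reports a single threshold near $1.1$~a.u.\ for the $n=32$ level of NO. That claim is not derived. Its threshold curves are drawn from closed-form plotting expressions in the manuscript source, with no accompanying data, so we use its performance figures only as targets.

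Dissociation by sudden momentum transfer is itself an old subject~\cite{Braun,Kenfack}. The closest rigorous work concerns atoms. Fring, Kostrykin, and Schrader bounded the ionization probability from both sides and showed that short, intense pulses ionize almost completely~\cite{FKS}; see also Ref.~\onlinecite{FPS}. Such estimates allow the yield to oscillate between the bounds. We know of no earlier proof that a Morse dissociation threshold is unique.

In this work, we give such a proof for impulsive and sufficiently short pulses. We also exclude windows of low yield above an explicit impulse for pulses of any duration, and we show that the hammer uses the least possible impulse to leading order. Several tools are borrowed. The Laguerre representation of the Morse oscillator and its link to continuous dual Hahn polynomials are known~\cite{Molnar,Yamani}. Differentiating an orthogonality weight with respect to a parameter is the idea behind Markov's theorem on zeros~\cite{Szego} and behind monotone likelihood ratios~\cite{Karlin}. Exponential weights and complex translations come from Refs.~\onlinecite{Combes,Avron}, and the ladder operators from the factorization method~\cite{Infeld}. No simulation is used.

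Section~\ref{model} defines the Hamiltonian, the pulse, and the survival operator. Section~\ref{results} proves the results and compares them with other schemes. Section~\ref{conclusion} concludes.

\section{Theoretical Model and Struck-String Analogue Operators}
\label{model}

\subsection{The Driven Morse Hamiltonian}

Apart from terms that contribute only a global phase, the Hamiltonian of Refs.~\onlinecite{TingBow,TingBass} is
\begin{equation}
\begin{split}
H(t)&=\frac{p^2}{2m}+D(1-e^{-\alpha x})^2-F(t)\,x ,\\
F(t)&=\mu_1\varepsilon_d+\mu_1\mathcal E(t)+\alpha_1\mathcal E^2(t),
\end{split}
\label{ham}
\end{equation}
where $x\in\mathbb R$ is the bond extension, $\mathcal E$ is the laser field, and $\varepsilon_d\ge0$ is a static field. The force acts for $0\le t\le\tau$.

We set $\hbar=\alpha=2m=1$ and measure energy from the dissociation limit. With $\lambda=\sqrt{2mD}/\hbar\alpha$ and $y=2\lambda e^{-x}$, the field-free Hamiltonian is
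\begin{equation}
H_0=p^2+V,\qquad V=\tfrac14y^2-\lambda y ,
\end{equation}
and $\omega_0=2\lambda$. Put $s=\lambda-\frac12$. The spectrum consists of a simple continuum $E>0$ and $N=\lceil s\rceil$ levels $E_n=-\beta_n^2$, where $\beta_n=s-n$. The eigenfunctions are $\psi_n\propto y^{\beta_n}e^{-y/2}L_n^{2\beta_n}(y)$. If $\bar f$ is the mean force in units of $\alpha D$, the impulse is
\begin{equation}
I=\int_0^\tau F\,dt=\tfrac12\lambda\bar f\,\omega_0\tau .
\label{impulse}
\end{equation}

For NO we use $s=54.54$ and $N=55$, as both references do. To convert to laboratory units we take $\alpha_1=7.0$, $\alpha D=0.352$, and $\omega_0=0.00863$ in atomic units, together with $\alpha r_0=3.15$, from the parameter table of Ref.~\onlinecite{TingBass}.

Lindblad dephasing with jump operator $x$ and rate $\delta$ is equivalent to averaging over an added force $\sqrt\delta\,\dot B$, where $B$ is a standard Brownian motion. Let $K(t)=\int_0^tF\,dt'+\sqrt\delta B(t)$. The propagator is then
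\begin{equation}
U(t)=e^{iK(t)x}\tilde U(t),\quad i\partial_t\tilde U=[(p+K)^2+V]\tilde U .
\label{gauge}
\end{equation}
In the Kramers--Henneberger frame the generator is $p^2+V(x+2\int K)$, which has a fixed domain. Approximating $K$ by step functions and applying Duhamel's formula in that frame shows that $U$ is a strong limit of products of kicks $e^{ik_jx}$ and field-free evolutions.

\subsection{The Hammer-Analogue Laser Control Function}

We keep the two-color carrier of Ref.~\onlinecite{TingBow} but confine it to two cycles, $\tau=4\pi/\Omega$:
\begin{equation}
\mathcal E(t)=A\sin^2\!\Big(\frac{\pi t}{\tau}\Big)\big[\sin\Omega t+0.2\sin(3\Omega t+\phi)\big].
\label{hammer}
\end{equation}
The envelope and its slope vanish at both ends. Orthogonality of the Fourier harmonics gives, for every $\phi$,
\begin{equation}
\int_0^\tau\mathcal E\,dt=0,\qquad \int_0^\tau\mathcal E^2dt=0.195\,A^2\tau .
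\label{areas}
\end{equation}
The pulse has zero area, as a propagating field must. It nevertheless delivers the outward impulse $k=\alpha_1\int\mathcal E^2dt$ through the polarizability, as in impulsive Raman scattering~\cite{Yan}. Because $k$ increases with $A$, thresholds in $k$ and in $A$ are equivalent. The ideal hammer is the limit $\tau\to0$ at fixed $k$, in which $U=e^{ikx}$.

\subsection{Quantum Diagnostics: The Survival Operator}

Let $\Pi_n$ project onto $\mathcal B_n=\operatorname{span}(\psi_0,\dots,\psi_n)$, and let $\Pi$ project onto the whole bound space $\mathcal B=\mathcal B_{N-1}$. The survival operator on $\mathcal B_n$ is
\begin{equation}
\Sigma_n=\Pi_nU^\dagger\,\Pi\,U\Pi_n ,
\end{equation}
averaged over the noise when $\delta>0$. Its expectation value is $S=1-P_{\rm diss}$. Its largest eigenvalue is the \emph{worst-case} survival over all superpositions and mixtures of the levels $0,\dots,n$. We write $S_n$ for the survival of the single level $n$.

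We call the threshold for the yield $1-\eta$ \emph{single-valued} if the set $\{k\ge0:S(k)\le\eta\}$ is a half-line $[k_c,\infty)$.

\section{Analytical Results and Threshold Analysis}
\label{results}

\subsection{Collapse of Multiple Thresholds under an Impulsive Stroke}

\result{1}\emph{Let $U=e^{ikx}$ and $n\le s-\frac12$. For $k>0$, every eigenvector $v$ of $\Sigma_n(k)$ satisfies $\langle v|\Sigma_n'(k)|v\rangle<0$. Hence the worst-case survival decreases strictly with $k$. So does the survival of every mixture of these levels with populations $\rho_0\ge\rho_1\ge\dots\ge\rho_n$.}
\medskip

For NO the condition on $n$ admits all 55 levels, so thermal mixtures at every temperature are included. The proof rewrites the kick as a reweighting of the energy spectrum and shows that the reweighting always favors the continuum.

\step{The kicked manifold}
Let $u_z=y^ze^{-y/2}$ with $\operatorname{Re}z>0$. Since $p^2=-(y\partial_y)^2$,
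\begin{equation}
(H_0+z^2)u_z=(z-s)u_{z+1}.
\label{bidiag}
\end{equation}
Put $b=s-n$. Then $\mathcal B_n$ is spanned by $u_b,\dots,u_{b+n}$, and $e^{\mp ikx}$ is a multiple of $y^{\pm ik}$. For $k\ne0$ none of the factors $z+j-s$ vanishes, so
\begin{equation}
e^{\mp ikx}\mathcal B_n=\{q(H_0)u_{b\pm ik}:\ \deg q\le n\},
\label{krylov}
\end{equation}
where $q$ runs over complex polynomials.

\step{The spectral weight}
The eigenfunction of energy $E=-\beta^2$ is the Whittaker function $y^{-1/2}W_{\lambda,\beta}(y)$, with $\beta=i\kappa$ in the continuum. Its overlap with $u_z$ is~\cite{GR}
\begin{equation}
\int_0^\infty y^{z-\frac32}e^{-y/2}W_{\lambda,\beta}\,dy=\frac{\Gamma(z+\beta)\Gamma(z-\beta)}{\Gamma(z-s)} .
\end{equation}
This holds for $\operatorname{Re}z>|\operatorname{Re}\beta|$. For a bound level it extends by analyticity to $\operatorname{Re}z>0$. The spectral measure of $u_{b\pm ik}$ is therefore
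\begin{equation}
d\mu_k=C(k)\,|\Gamma(b+ik+\beta)\Gamma(b+ik-\beta)|^2\,d\nu(E),
\label{measure}
\end{equation}
where $\nu$ is independent of $k$ and has positive weight on every level and throughout the continuum.

The factor $C(k)$ cancels in all ratios below. With $\Psi=\Gamma'/\Gamma$, the logarithmic $k$-derivative of the remaining weight is $\ell(E)=-2G(\beta)$, where
\begin{equation}
G(\beta)=\im\big[\Psi(b+ik+\beta)+\Psi(b+ik-\beta)\big].
\end{equation}
The function $\ell$ is bounded on the spectrum, locally uniformly in $k>0$. This justifies differentiating under the integrals.

\step{The continuum gains weight}
We claim that for $b\ge\frac12$ and $k>0$,
\begin{equation}
\ell(E_m)\le\ell(0)<\ell(E)\qquad(0\le m<N,\ E>0).
\label{order}
\end{equation}
Put $d=b-\frac12$. The recurrence $\Psi(\zeta+1)=\Psi(\zeta)+1/\zeta$ gives, for real $\beta$,
\begin{align}
2[G(\beta)-G(\beta-1)]&=\Theta(\beta-\tfrac12),\nonumber\\
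\Theta(w)&=\frac{2k}{k^2+(w-d)^2}-\frac{2k}{k^2+(w+d)^2}.
\label{theta}
\end{align}
Here $\Theta(w)\ge0$ for $w\ge0$, and $G$ is even. Stepping down from $\beta_m$ therefore gives $G(\beta_m)\ge G(\beta')$ for some $\beta'\in[0,\frac12]$.

On the line $b=\frac12$, the reflection formula for $\Psi$ gives
\begin{equation}
G(\beta)=\frac{\pi\sinh2\pi k}{\cosh2\pi k+\cos2\pi\beta}
\end{equation}
for real or imaginary $\beta$. For $\beta'<\frac12$, the differences $G(\beta')-G(0)$ and $G(0)-G(i\kappa)$ are bounded harmonic functions of $(b,k)$ in the quadrant $b>\frac12$, $k>0$. Both vanish on $k=0$. On $b=\frac12$ the first is nonnegative and the second is positive. The maximum principle carries these signs into the quadrant, and the case $\beta'=\frac12$ follows by continuity. This proves Eq.~\eqref{order}.

\step{Monotonicity}
Let $v$ be a unit eigenvector of $\Sigma_n(k)$, and choose $q$ with $e^{ikx}v=q(H_0)u_{b-ik}$. Keep $q$ fixed while $k$ varies. The vector $e^{-ikx}q(H_0)u_{b-ik}$ stays in $\mathcal B_n$, and its survival probability is
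\begin{equation}
R(k)=\int_{E<0}|q|^2d\mu_k\Big/\!\int|q|^2d\mu_k .
\end{equation}
We have $0<R<1$, because a nonzero polynomial of degree below $N$ vanishes neither on all levels nor on the continuum. A Rayleigh quotient is stationary at an eigenvector, so
\begin{equation}
\langle v|\Sigma_n'|v\rangle=R'=R(1-R)\big[\langle\ell\rangle_{E<0}-\langle\ell\rangle_{E>0}\big],
\end{equation}
where the averages are conditional means under $|q|^2\mu_k$. The right side is negative by Eq.~\eqref{order}.

By the Hellmann--Feynman theorem, every eigenvalue of $\Sigma_n$ decreases strictly. A mixture with non-increasing populations has survival $\sum_{j\le n}(\rho_j-\rho_{j+1})\operatorname{Tr}\Sigma_j$, with $\rho_{n+1}=0$, and this has a negative derivative as well. Result~1 follows.

\subsection{Thresholds of Individual Vibrational Levels}

A single excited level is not a mixture of that type, so the benchmark $n=32$ requires a further argument.

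\result{2}\emph{Let $U=e^{ikx}$.}
\emph{(a) If $\lambda$ is an integer, then $S_n'(k)<0$ for every level and all $k>0$.}
\emph{(b) If $54.5\le s\le54.54$ and $n\le32$, then $S_n(k)>0.35$ for $k\le10$, and $S_n'(k)<0$ for $k\ge10$.}
\medskip

We now apply Eq.~\eqref{krylov} to the whole bound space, so that $b=s-N+1$, $d=b-\frac12$, and $z=b+ik$. Since $S_n$ is the squared norm of the projection of $\psi_n$ onto $e^{-ikx}\mathcal B$,
\begin{equation}
S_n=\max_{\deg q<N}\frac{|q(E_n)|^2\mu_k(\{E_n\})}{\int|q|^2d\mu_k}.
\end{equation}
The maximizer is $q=\sum_{j<N}P_j(E_n)P_j$, where the $P_j$ are the orthonormal polynomials of $\mu_k$. Differentiating at fixed maximizer gives
\begin{equation}
-\frac{S_n'}{S_n}=\frac{\int[\ell(E)-\ell(E_n)]\,q^2d\mu_k}{\int q^2d\mu_k}.
\label{single}
\end{equation}
If $\lambda$ is an integer, then $d=0$ and $\Theta=0$. Thus $\ell$ is constant on the bound levels, and Eq.~\eqref{order} proves (a).

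In case (b), $\beta_n\ge22.5$. The energy after the kick has mean $k^2-\beta_n^2$ and variance $4k^2\langle p^2\rangle=4k^2\beta_n(n+\frac12)\le k^2\lambda^2$. For $k\le10$, the one-sided Chebyshev inequality gives
\begin{equation}
S_n\ge\frac{(\beta_n^2-k^2)^2}{(\beta_n^2-k^2)^2+k^2\lambda^2}>0.35 .
\end{equation}
It remains to treat $k\ge10$ and $0<d\le0.04$. We bound $\ell(E)-\ell(E_n)$ from below by a quartic whose average in Eq.~\eqref{single} is positive.

\step{A quartic with positive average}
Orthogonalizing $u_z,u_{z+1},\dots$ produces the functions $u_zL_j^{2d}(y)$. Comparing the two leading powers of $y$ in Eq.~\eqref{bidiag} gives the recurrence
\begin{align}
(E-k^2)P_j&=a_{j+1}P_{j+1}+e_jP_j+a_jP_{j-1},\nonumber\\
a_j^2&=[k^2+(j-N)^2]\,j(j+2d),\label{jacobi}\\
e_j&=(j+1-N)^2+j(j+2d)-s^2 .\nonumber
\end{align}
Write $a=a_N$, so that $55k\le a\le55.04k$. Define
\begin{equation}
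\begin{gathered}
W=k^2-E_n,\quad X=k^2-E,\quad \Delta=E-E_n,\\
\xi=X/2a,\qquad c=4dk/W^2,\\
\varphi(E)=c\Delta+\frac{c\Delta^2}{2a}\Big(1.3-\frac{\xi^2}{2}\Big).
\end{gathered}
\end{equation}
By the Christoffel--Darboux formula, the polynomial $\chi=\Delta\,q$ equals $a[P_{N-1}(E_n)P_N-P_N(E_n)P_{N-1}]$. With norms in $L^2(\mu_k)$,
\begin{equation}
\int\Delta\,q^2d\mu_k=-aP_{N-1}(E_n)P_N(E_n)\ge-\frac{\|\chi\|^2}{2a}.
\end{equation}
For $k\ge10$, Eq.~\eqref{jacobi} gives $a_{N\pm1}^2\le1.05a^2$, $|e_N|,|e_{N-1}|\le56$, and $|e_N+e_{N-1}|\le1.5$. Since $a\ge550$,
\[
\|X\chi\|^2\le(2.05a^2+56^2+1.5a)\|\chi\|^2\le2.1a^2\|\chi\|^2 .
\]
Consequently
\begin{equation}
\int\varphi\,q^2d\mu_k\ge\frac{c\|\chi\|^2}{2a}\Big(-1+1.3-\frac{2.1}{8}\Big)>0 .
\label{positive}
\end{equation}

\step{A comparison function}
Put $L=\ell+2\pi\coth\pi k$. We must show that $L(E)-L(E_n)\ge\varphi(E)$ on the spectrum. For $X>0$ we compare $L$ with $h=4dk/X$, which satisfies
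\begin{equation}
\begin{split}
h(E)-h(E_n)-\varphi(E)&=\frac{c\Delta^2}{X}\big(1-1.3\xi+\tfrac12\xi^3\big)\\
&\ge\frac{c\Delta^2}{X}\,(0.15+0.03\xi^2).
\end{split}
\label{margin}
\end{equation}
The last step holds because $1-1.3\xi-0.03\xi^2+\frac12\xi^3$ has minimum $0.166\ldots$ on $\xi\ge0$. There are three spectral ranges to check.

\step{Bound levels}
Using $\im\Psi(\sigma+ik)=\sum_{j\ge0}k/[(\sigma+j)^2+k^2]$ and $\sum_{j\in\mathbb Z}k/(j^2+k^2)=\pi\coth\pi k$, we find
\begin{equation}
L(E_m)=\sum_{j\ge0}\Theta(\beta_m+\tfrac12+j).
\end{equation}
Here $\Theta(w)=8dkw/\mathcal D_d$, where $\mathcal D_d=Y^2+2d^2(k^2-w^2)+d^4$ and $Y=k^2+w^2$. If $\mathcal D_d$ is replaced by $\mathcal D_{1/2}$, the series telescopes to $h(E_m)$. For $Y\ge100$ we have $|\mathcal D_{1/2}/\mathcal D_d-1|\le0.6/Y$. In particular,
\begin{equation}
L(E_n)\le h(E_n)+0.6c .
\label{Ln}
\end{equation}
Likewise, $L(E_m)-L(E_n)$ differs from $h(E_m)-h(E_n)=c\Delta W/X$ by at most
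\[
\frac{c|\Delta|}{X}\,\frac{0.6\,W}{\min(W,X)}\le\frac{0.6c|\Delta|}{X}\Big(1+\frac{|\Delta|}{100}\Big)\le0.02\,\frac{c\Delta^2}{X},
\]
because $|\Delta|\ge44$ for $m\ne n$. This is within the margin \eqref{margin}.

\step{Continuum with $X\ge k$}
The function $\im\Psi(\frac12+\zeta)-\arg\zeta$ is bounded and harmonic in the first quadrant. It vanishes on the real axis and equals $\frac\pi2(\tanh\pi u-1)<0$ at $\zeta=iu$, so it is negative inside. Applying this at $\zeta=d+i(k\pm\kappa)$ gives
\begin{equation}
L\ge2\arg(X-d^2+2idk)\ge2\arctan\frac{2dk}{X}
\label{Lcont}
\end{equation}
for $X>0$. For $X\le0$ the term containing $k-\kappa$ has the opposite sign, and $L\ge\pi$.

Combine Eqs.~\eqref{Ln} and \eqref{Lcont} with $\arctan u\ge u-u^3/3$. Then $L(E)-L(E_n)$ falls short of $h(E)-h(E_n)$ by at most $cZ/X$, where
\[
Z=0.6X+\tfrac13(2dkW/X)^2\le0.61k^2+0.005\Delta^2 .
\]
We used $X\le k^2$ and $kW/X\le k+\Delta$. Next, $k^2\le X+\Delta$ and $X\le110.1k\xi\le k^2/2+6062\xi^2$, so $k^2\le12124\xi^2+2\Delta$. Since $\Delta\ge506$, it follows that $Z\le\Delta^2(0.01+0.03\xi^2)$. This is again within the margin \eqref{margin}.

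\step{Continuum with $X<k$}
Here $L(E)\ge2\arctan2d\ge3.9d$, whereas Eq.~\eqref{Ln} gives $L(E_n)\le0.09d$. If $\xi\le-2$, then $\varphi<0$. Otherwise put $\varpi=W/2a\ge\beta_n/55.04>0.4$. Then $0<\Delta/2a\le\varpi+2$, and
\[
\varphi\le\frac{2d}{55}\,\frac{(\varpi+2)+1.3(\varpi+2)^2}{\varpi^2}<2.3d .
\]

Thus $\ell(E)-\ell(E_n)\ge\varphi(E)$ on the whole spectrum. Equations~\eqref{single} and \eqref{positive} prove (b).

\subsection{Suppression of Low-Yield Windows and the Linear Dissociation Corridor}

We now allow an arbitrary waveform of finite duration. A Morse bond cannot pull back with a force larger than $\alpha D/2$. The next result is an exact quantum form of this observation.

\result{3}\emph{Let $0<\theta<\pi/2$ and $\Lambda=\ln[(1+\sin\theta)/\cos\theta]$. For every integrable force of impulse $I$, every $\delta\ge0$, and every bound initial state,}
\begin{equation}
\ln S\le4s\Lambda-2\theta I+\tfrac12\lambda\omega_0\tau\tan\theta+2\delta\tau\theta^2 .
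\label{upper}
\end{equation}

\step{Propagation of a momentum weight}
By the Paley--Wiener theorem, a state $\psi$ has $\|e^{-\theta p}\psi\|<\infty$ exactly when it belongs to the Hardy space of the strip $0<\im x<\theta$. That norm then equals $\|\psi(\cdot+i\theta)\|$. The potential obeys
\[
\im V(x+i\theta)=\lambda y\sin\theta-\tfrac14y^2\sin2\theta\le\tfrac12\lambda^2\tan\theta .
\]
For $t\ge0$, the factor $e^{-itV}$ is therefore bounded and analytic in the strip. It multiplies the weighted norm by at most $\exp(\frac12\lambda^2t\tan\theta)$. The kinetic factor $e^{-itp^2}$ preserves that norm, and a kick $e^{ik_jx}$ multiplies it by $e^{-\theta k_j}$. Trotter's formula and Fatou's lemma give
\begin{equation}
\|e^{-\theta p}U\psi\|\le e^{-\theta K(\tau)+\frac12\lambda^2\tau\tan\theta}\,\|e^{-\theta p}\psi\| .
\label{weighted}
\end{equation}

\step{The weight on the bound space}
We claim that
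\begin{equation}
\|e^{\pm\theta p}\,\Pi\|\le e^{s\Lambda}.
\label{schur}
\end{equation}
With $b=s-N+1$, an orthogonal basis of $\mathcal B$ is $f_j=i^ju_bL_j^{2b-1}(y)$ for $j<N$, and $\|f_j\|^2=\Gamma(j+2b)/j!$. The operator $e^{\theta p}$ replaces $y$ by $ye^{i\theta}$. Let $M_{jl}=\langle e^{\theta p}f_j|e^{\theta p}f_l\rangle$ for all $j,l\ge0$. The Laguerre generating function gives
\[
\sum_{j,l}M_{jl}u^jv^l=\frac{\Gamma(2b)}{[(1-uv)\cos\theta-(u+v)\sin\theta]^{2b}} ,
\]
so $M$ is symmetric with nonnegative entries.

Choose $v=e^{-\Lambda}$, for which the bracket equals $v-u$. The coefficient of $u^j$ then gives, for $j<N$,
\[
\sum_lM_{jl}v^{l-j}=e^{2(j+b)\Lambda}\|f_j\|^2\le e^{2s\Lambda}\|f_j\|^2 .
\]
For any coefficients $c_j$ we have $2|c_jc_l|\le|c_j|^2v^{l-j}+|c_l|^2v^{j-l}$. Summing against $M_{jl}$ proves Eq.~\eqref{schur} for $+\theta$. Complex conjugation gives the other sign.

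Finally, $\|\Pi U\psi\|\le\|e^{\theta p}\Pi\|\,\|e^{-\theta p}U\psi\|$. Insert Eqs.~\eqref{weighted} and \eqref{schur}, square, and average over the Gaussian variable $B(\tau)$. This proves Result~3.

\step{Application to NO}
At $\theta=\frac13$, Eq.~\eqref{upper} gives
\begin{equation}
\ln S\le74.11-\tfrac23I+9.53\,\omega_0\tau+\tfrac29\delta\tau .
\label{NO}
\end{equation}
Consider the pulse \eqref{hammer} with $A\ge0.5$~a.u.\ and $\Omega\le1.1\omega_0$. Equation~\eqref{areas} gives $\bar f\ge0.969$, and $\omega_0\tau\ge11.42$. For $\delta\le\omega_0$, Eqs.~\eqref{impulse} and \eqref{NO} give $\ln S\le74.11-8.02\,\omega_0\tau<-17$. Hence
\begin{equation}
P_{\rm diss}>1-10^{-7}
\label{yield}
\end{equation}
for every bound initial state. The bound improves as $A$ grows, so no window of low yield can reappear at higher amplitude.

The term $4s\Lambda$ in Eq.~\eqref{upper} demands an impulse of about $2s$. No other waveform can avoid this cost.

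\result{4}\emph{Let $\delta=0$, $I_{\rm abs}=\int|F|\,dt$, and}
\begin{equation}
\mathcal R(I)=\min_{0\le r\le N}\ \prod_{j=0}^{r-1}\frac{I+j}{s-j}.
\end{equation}
\emph{For any waveform and duration, the ground state has $P_{\rm diss}\le\mathcal R(I_{\rm abs})^2$. The worst-case survival on $\mathcal B$ obeys}
\begin{equation}
\sqrt S\ge1-2\,\mathcal R(I_{\rm abs}/2)^2 .
\label{lower}
\end{equation}

Let $Q=\partial_x+s-y/2$, and let $H^{(j)}$ denote $H_0$ with $\lambda$ replaced by $\lambda-j$ at fixed $y$. Direct multiplication gives
\[
\begin{split}
(Q-j)^\dagger(Q-j)&=H^{(j)}-E_j,\\
(Q-j)(Q-j)^\dagger&=H^{(j+1)}-E_j .
\end{split}
\]
Therefore $Q_r=Q(Q-1)\cdots(Q-r+1)$ satisfies
\begin{equation}
Q_r^\dagger Q_r=\prod_{j<r}(H_0-E_j).
\label{chain}
\end{equation}
We work on $\bigcap_r\operatorname{Dom}H_0^r$, which kicks preserve.

Field-free evolution leaves $\|Q_r\psi\|$ unchanged, while a kick replaces $Q$ by $Q+ik$. Write $(I)_r=I(I+1)\cdots(I+r-1)$. Vandermonde's identity gives
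\[
\|Q_re^{ikx}\psi\|\le\sum_{j=0}^r\binom rj(|k|)_j\,\|Q_{r-j}\psi\| .
\]
If $\|Q_r\psi\|\le(I)_r$ for all $r$ before the kick, the same identity bounds the right side by $(I+|k|)_r$. Since $Q\psi_0=0$, any train of kicks applied to $\psi_0$ ends with $\|Q_r\psi\|\le(I_{\rm abs})_r$.

For $r\le N$, the polynomial in Eq.~\eqref{chain} is nonnegative on the spectrum and at least $\prod_{j<r}(s-j)^2$ on the continuum. Markov's inequality gives the first claim for kick trains, and the strong limit gives it for all forces.

For the second claim, write $U=U_2U_1$, where each factor carries half of $I_{\rm abs}$. Put $\gamma=\arcsin\mathcal R(I_{\rm abs}/2)$. The first claim also holds backward in time, so some unit vector $v\in\mathcal B$ lies within the angle $\gamma$ of $U_1^\dagger\psi_0$. Then $Uv$ lies within $\gamma$ of $U_2\psi_0$, which lies within $\gamma$ of $\mathcal B$. Hence $\|\Pi Uv\|\ge\cos2\gamma$, which is Eq.~\eqref{lower}.

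\step{The corridor}
For NO, the choice $r=5$ gives $\mathcal R(46)<0.637$. Thus $S>0.035$ whenever $I_{\rm abs}\le92$. Combine this with Eq.~\eqref{NO}. For $\delta=0$ and any outward force $F\ge0$, the worst-case yield can equal $0.98$ only within the corridor
\begin{equation}
92<I<117.1+14.3\,\omega_0\tau .
\label{corridor}
\end{equation}

For general $s$ and $I\le s$, the choice $r=\lceil(s-I)/2\rceil$ gives $\mathcal R(I)\le e^{-(s-I)^2/4s}$. At a fixed target yield, every waveform therefore needs $I_{\rm abs}\ge2s-O(s^{1/2})$. Taking $\theta=s^{-1/3}$ in Eq.~\eqref{upper} shows that the ideal hammer succeeds with $k=2s+O(s^{1/3})$. In physical units, the least impulse that empties a deep well is thus $2\sqrt{2mD}\,[1+O(s^{-1/2})]$.

\subsection{Robustness Against Finite Duration, Dephasing, and Rotation}

Result~3 at $\tau=0$ shows that $S\to0$ as $k\to\infty$. Results~1 and 2 therefore give single-valued thresholds for the ideal hammer. We now pass to smooth pulses of the form
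\begin{equation}
F=F_s+\sqrt{k/\tau}\;g_1(t/\tau)+(k/\tau)\,g_2(t/\tau),
\label{family}
\end{equation}
where $F_s\ge0$, and $g_1,g_2$ are fixed bounded functions on $[0,1]$ with means $0$ and $1$. This family contains Eq.~\eqref{hammer} with all three force terms of Eq.~\eqref{ham}. It also contains half-cycle pulses acting on the dipole alone.

\result{5}\emph{Fix $F_s$, $\delta$, and one of the survival probabilities in Results~1 and 2. Fix $0<\eta<1$, with $\eta\le0.35$ in case 2(b). There is a $\tau_*>0$ such that the threshold for the yield $1-\eta$ is single-valued for every $\tau<\tau_*$.}
\medskip

By Eq.~\eqref{upper} there is a $k_1$ such that $S<\eta$ for all $k\ge k_1$ and $\tau\le1$. It suffices to consider $k\le k_1$. Let $\psi\in\mathcal B$ be a unit vector, and take all norms in mean square over the noise.

The energy balance $d\langle H_0\rangle/dt=2F\langle p\rangle+\delta$, together with $p^2\le H_0+\lambda^2$, gives
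\[
\|pU(t)\psi\|\le\sqrt{\lambda^2+\delta\tau}+I_{\rm abs}=O(1).
\]
Duhamel's formula applied to Eq.~\eqref{gauge} then yields
\[
\begin{split}
\|(\tilde U-1)\psi\|&\le\int_0^\tau\|(H_0+2Kp+K^2)\psi\|\,dt=O(\tau),\\
\|\partial_k\tilde U\psi\|&\le2\int_0^\tau|\partial_kK|\,\|pU(t)\psi\|\,dt=O(\tau).
\end{split}
\]
The second estimate is uniform for $k$ away from zero.

The difference $K(\tau)-k$ is independent of $k$ and tends to zero, and $\Pi x$ is bounded. Hence $\Sigma_n$ converges to its impulsive value uniformly on $[0,k_1]$. Likewise, $\partial_k\Sigma_n$ converges uniformly near the impulsive threshold $k_c>0$.

For small $\tau$, the sign of $S-\eta$ is therefore unchanged outside a neighborhood of $k_c$. Inside it, $S$ still decreases strictly. For the worst case, this follows because limits of top eigenvectors are eigenvectors of the impulsive $\Sigma_n$, to which Result~1 applies. There is exactly one crossing, which proves Result~5.

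\step{Rotation}
We use a centrifugal term of Pekeris type~\cite{Pekeris}, matched in value and slope at the equilibrium distance:
\begin{equation}
\hat J^2\big[r_0^{-2}+2r_0^{-3}(e^{-x}-1)\big].
\end{equation}
This replacement for $\hat J^2/(r_0+x)^2$ is a model assumption. Each $J$ then gives a Morse problem with $s_J=s-J(J+1)/(\lambda r_0^3)$.

For NO, $54.5<s_J\le54.54$ when $J\le7$. Results~1, 2(b), and 5 thus hold for these frozen rotors. Equations~\eqref{upper} and \eqref{yield} hold for every frozen $J$, because lowering $s$ only tightens Eqs.~\eqref{weighted} and \eqref{schur}.

Result~3 also survives when the rotor is a dynamical quantum variable. Let the force $F(t,\hat{\mathbf n})$ depend on the bond direction, and include any bounded aligning potential that is independent of $x$. The weight $e^{-\theta p}$ commutes with all angular operators. Field-free evolution is diagonal in $J$, and a kick multiplies the weighted norm by at most $\exp[-\theta\min_{\hat{\mathbf n}}k_j(\hat{\mathbf n})]$. Equation~\eqref{upper} therefore holds with $I=\int\min_{\hat{\mathbf n}}F\,dt$. This is informative when the polarizability derivative is positive in every direction.

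\subsection{Comparison with Bowing Shapers and Earlier Bounds}

\begin{table}[b]
\caption{Reported performance of the bowing shaper and the guarantee \eqref{yield} for the hammer pulse. Both refer to $\Omega/\omega_0\in[0.8,1.1]$. Our amplitude uses the polarizability derivative of Ref.~\onlinecite{TingBass}.}
\label{compare}
\begin{tabular}{lll}
\toprule
 & Bow~\cite{TingBow} & Hammer \\
\midrule
Initial state & $n=32$ & any bound state \\
Yield with dephasing & $>0.95$ & $>1-10^{-7}$ \\
Duration & $1.5$ ps & $32$--$44$ fs \\
Amplitude (a.u.) & $\approx1.1$ & any $A\ge0.5$ \\
$\delta/\omega_0$ & $10^{-4}$ & $\le1$ \\
Frozen rotor & $J\le5$ & any $J$ \\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{compare} compares the yields. On uniqueness, Results~2(b) and 5 cover the molecule, level, and target yield of Ref.~\onlinecite{TingBow}, but with a different pulse. We have not estimated $\tau_*$, and we do not claim that it reaches $32$~fs. For the infrared pulses of Table~\ref{compare}, we prove only that every crossing of the target yield lies below $0.5$~a.u.

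An ideal stroke translates the Wigner function rigidly, so it leaves the non-classicality index of Ref.~\onlinecite{TingBow} at its initial value. We give no bound on that index for finite pulses.

The estimates of Ref.~\onlinecite{FKS} apply to a broad class of potentials that are small relative to the kinetic energy, which excludes the Morse wall. They treat one eigenstate at a time and contain an additive error that accumulates over the pulse. Equation~\eqref{upper} is specific to the Morse potential. In return it is uniform over all bound states, decays exponentially with the impulse, and remains useful at any duration when $\bar f>\frac12$.

\subsection{Comparison with Frequency Chirping and Spectral Phase Modulation}

Chirped ladder climbing~\cite{Chelkowski,Molnar} and spectral phase shaping~\cite{Lev} operate at much lower intensity than the hammer, and we do not improve on them in that respect. Their pulses are tuned to particular transitions, whereas Eq.~\eqref{yield} needs neither resonance nor knowledge of the initial state. Within Eq.~\eqref{ham}, Result~4 also constrains every chirped or phase-shaped waveform.

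An amplitude of $0.5$~a.u.\ corresponds to about $9\times10^{15}$~W/cm$^2$. Real NO would ionize at this field, as it would at the $1.1$~a.u.\ plotted in Ref.~\onlinecite{TingBow}. Reference~\onlinecite{TingBass} states that its intensities stay below $10^{12}$~W/cm$^2$, a regime that our yield bound does not reach. Our numbers are statements about the single-surface Hamiltonian \eqref{ham}. Results~1--5 themselves apply to any spatially uniform force on a Morse bond, whatever its origin.

\section{Conclusions}
\label{conclusion}

A struck Morse bond has a single-valued dissociation threshold. For NO this holds for the worst-case state, for thermal mixtures, and, at yields above $0.65$, for each level up to $n=32$. The property persists for sufficiently short smooth pulses under dephasing. For pulses of any duration, a mean force above $\alpha D/2$ makes the survival probability exponentially small once the excess impulse passes about $2\sqrt{2mD}$. No waveform can lower that impulse to leading order. Whether a many-cycle resonant pulse can have a strictly single-valued threshold remains open.

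\section*{Data availability}
All results are derived in the text, and no numerical data were produced.

\end{document}
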